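\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\bS}{{\mathbb{S}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bCP}{{\mathbb{C}}P}
\newcommand{\phat}{^{\scriptscriptstyle\wedge}_{p}}
\newcommand{\can}{\mathit{can}}
\let\sma\wedge

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Nilpotence in $K(\bS)$ by power operations]
{Nilpotence in the algebraic $K$-theory of the sphere spectrum
by power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blumberg and Mandell that every
element of $K_{n}(\bS)$, $n>0$, is nilpotent, together with its
counterparts for $K(\bZ)$ and $TC(\bS)\phat$.  The proof treats all
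primes alike and uses neither the Quillen-Lichtenbaum conjecture nor the
Devinatz-Hopkins-Smith theorem.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic facts about products in stable homotopy theory is
Nishida's theorem~\cite{Nishida} that the positive stems consist of
nilpotent elements.  The ring $\pi_{*}\bS$ is a retract of
$K_{*}(\bS)$, the coefficient ring of Waldhausen's algebraic $K$-theory
of spaces, and Blumberg and Mandell~\cite{BM} showed that Nishida's
theorem extends to this larger ring.  Whereas Nishida argued with power
operations, the proof of the extension passes through deep results on
the $K$-theory of number rings.  In this paper we show that power
operations can take the place of those results.

\begin{main}[Blumberg-Mandell]\label{thm:main}
For $n>0$, every element of $K_{n}(\bS)$ is nilpotent in the ring
$K_{*}(\bS)$.
\end{main}

The main step is a direct proof of the corresponding statement for the
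integers.

\begin{main}[Blumberg-Mandell]\label{thm:KZ}
For $n>0$, every element of $K_{n}(\bZ)$ is nilpotent in the ring
$K_{*}(\bZ)$.
\end{main}

The argument of~\cite{BM} has two parts.  The first proves nilpotence
in $TC(\bS)\phat$ by applying the Devinatz-Hopkins-Smith
theorem~\cite{DHS} to the calculation of B\"okstedt, Hsiang, and
Madsen~\cite{BHM}.  The second shows that the fiber of the cyclotomic
trace has no homotopy in an arithmetic progression of degrees.  At odd
primes this rests on the Quillen-Lichtenbaum conjecture, the $K$-theory
of $\bZ\phat$, Tate-Poitou duality, and Iwasawa theory; at $2$ it rests
on calculations of Rognes.  Blumberg and Mandell also point out that
Theorem~\ref{thm:KZ} follows from the multiplicative structure of the
Quillen-Lichtenbaum spectral sequence.  We know of no earlier proof of
either theorem that is independent of that conjecture.

From~\cite{BM} we keep the opening moves: Borel's rational calculation,
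and the comparison of $K(\bS)$ with $K(\bZ)$ and $TC(\bS)$ by Dundas'
theorem.  We need none of the results named in the last paragraph.
Instead we prove a nilpotence criterion for an arbitrary $E_{\infty}$
ring spectrum $R$ (Proposition~\ref{prop:criterion}): a $p$-power
torsion element of positive degree is nilpotent as soon as its
Frobenius, an element of $\pi_{*}R^{tC_{p}}$, comes from $\pi_{*}R$.
For $R=\bS$ the hypothesis is automatic, and we recover Nishida's
theorem.  For $R=K(\bZ)$ it follows from linear algebra: up to
representations with trivial $C_{p}$-action, the $p$-th tensor power of
a lattice is an induced representation.  What remains, the passage from
$\bS$ to $TC(\bS)$, is a cup-length argument on $\bCP^{\infty}$.  The
method computes no $K$-groups, and in particular it does not recover the
vanishing results of~\cite{BM}.

Several of the ideas have a history.  The use of a power operation to
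lower the order of a torsion element, in
Proposition~\ref{prop:transfer}, is due to Nishida
(see~\cite[Ch.~II]{BMMS}); similar inductions appear in work of Mathew,
Naumann, and Noel~\cite[2.1]{MNN}, following Rezk, and of Carmeli,
Schlank, and Yanovski~\cite{CSY}.  The way a transfer is produced in
Proposition~\ref{prop:criterion} is in the spirit of Segal's approach to
the Kahn-Priddy theorem~\cite{Segal}; for the link between transfers and
the vanishing of Tate spectra, see~\cite{ClausenMathew}.
Proposition~\ref{prop:tensor} is an integral form of Atiyah's
construction of the Adams operation $\psi^{p}$ from cyclic tensor
powers~\cite{Atiyah} (compare~\cite{BMTW}), and Nikolaus and
Scholze~\cite[\S IV.1]{NS} relate the Frobenius of $KU$ to $\psi^{p}$.
The passage from representations to higher $K$-groups is Quillen's
standard device (see~\cite{Hiller}).

\section{Reduction of Theorems~\ref{thm:main} and~\ref{thm:KZ}}

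We use two general theorems about $K(\bS)$.  Here and below $p$ is any
prime and $(-)\phat$ is $p$-completion.

\begin{thm}[Waldhausen~{\cite[2.3.8]{Waldhausen}},
Borel~{\cite[12.2]{Borel}}]\label{thm:rational}
The map $K_{n}(\bS)\otimes\bQ\to K_{n}(\bZ)\otimes\bQ$ is an isomorphism,
and both groups vanish when $n$ is even and positive.
\end{thm}

\begin{thm}[Dundas~\cite{Dundas}]\label{thm:Dundas}
Linearization and the cyclotomic trace form a homotopy cartesian square
\[
\xymatrix@-.5pc{%
K(\bS)\phat\ar[r]\ar[d]&TC(\bS)\phat\ar[d]\\
K(\bZ)\phat\ar[r]&TC(\bZ)\phat.
}
\]
\end{thm}

This is a square of $E_{\infty}$ ring spectra~\cite{BGT}, and we take
advantage of that as follows.  For an $E_{\infty}$ ring spectrum $R$, an
element $x\in\pi_{n}R$, and an $R$-module $M$, let $M[x^{-1}]$ be the
telescope of multiplication by $x$.  An $R$-algebra $B$ has
$B[x^{-1}]\simeq *$ exactly when $x$ is nilpotent in $\pi_{*}B$.  We
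recall for later use that $R[x^{-1}]$ is an $E_{\infty}$ $R$-algebra
\cite[\S VIII.2]{EKMM}.

\begin{prop}\label{prop:pullback}
Let $R$ be a homotopy pullback $B\times_{D}C$ of $E_{\infty}$ ring
spectra.  An element $x\in\pi_{n}R$ is nilpotent if its images in
$\pi_{*}B$ and $\pi_{*}C$ are.  If $R$ is the homotopy equalizer of two
$E_{\infty}$ ring maps $B\rightrightarrows D$, then $x$ is nilpotent if
its image in $\pi_{*}B$ is.
\end{prop}

\begin{proof}
In the first case, $x$ is also nilpotent in $\pi_{*}D$.  Inverting $x$
gives a homotopy cartesian square with three trivial corners, and so
$R[x^{-1}]\simeq *$.  The second case is the pullback
$B\times_{D\times D}D$, whose projection to $D$ factors through $B$.
\end{proof}

The theorems now reduce to two lemmas, which occupy the rest of the
paper.

\begin{lem}\label{lem:KZ}
For $n>0$, every $p$-power torsion element of $K_{n}(\bZ)$ is nilpotent.
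\end{lem}

\begin{lem}\label{lem:TC}
For $n>0$, every element of $\pi_{n}TC(\bS)\phat$ is nilpotent.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:KZ} from
Lemmas~\ref{lem:KZ} and~\ref{lem:TC}]
By Theorem~\ref{thm:rational}, the square of an element of positive
degree is torsion.  It is then a finite sum of commuting elements of
prime power order, and so it is enough to treat an element $x$ of
positive degree with $p^{k}x=0$.  For $K(\bZ)$ this is
Lemma~\ref{lem:KZ}.

For $K(\bS)$, the two lemmas show that $x$ is nilpotent in
$\pi_{*}K(\bZ)\phat$ and in $\pi_{*}TC(\bS)\phat$.  By
Theorem~\ref{thm:Dundas} and Proposition~\ref{prop:pullback}, some power
$x^{m}$ vanishes in $\pi_{*}K(\bS)\phat$, and hence lifts to the fiber
$F$ of $K(\bS)\to K(\bS)\phat$.  This fiber is a $K(\bS)$-module on which
$p$ acts invertibly.  Therefore $x$ annihilates $\pi_{*}F$, and
$x^{m+1}=0$.
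\end{proof}

\section{Reduction of Lemmas~\ref{lem:KZ} and~\ref{lem:TC}}

We begin by recalling the standard facts that we need about power
operations.  Let $R$ be an $E_{\infty}$ ring spectrum, with the trivial
action of the cyclic group $C_{p}$.  Let
$\tau\colon\Sigma^{\infty}_{+}BC_{p}\to\bS$ be the transfer of the
covering $EC_{p}\to BC_{p}$.  We also write $\tau$ for its class in
$R^{0}(BC_{p})=\pi_{0}R^{hC_{p}}$, and we call an element of $\pi_{*}R$ a
\emph{transfer} if it is in the image of the $\pi_{*}R$-linear map
\[
\langle\tau,-\rangle=(R\sma\tau)_{*}\colon R_{*}(BC_{p})\longrightarrow
\pi_{*}R.
\]
The Tate spectrum is defined by the norm cofiber sequence
\[
R\sma BC_{p+}\xrightarrow{\ N\ }R^{hC_{p}}\xrightarrow{\ \can\ }
R^{tC_{p}}.
\]
Here $\can$ is a ring map~\cite[\S I.3]{NS}.  The class $\tau$ is the
norm of the base point, so $\can(\tau)=0$.  The composite of $N$ with the
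restriction $R^{hC_{p}}\to R$ is $R\sma\tau$, so norms restrict to
transfers.  We write
\[
\iota\colon R\longrightarrow R^{hC_{p}}\longrightarrow R^{tC_{p}}
\]
for the ring map given by pullback along $BC_{p}\to *$ followed by
$\can$.

For a space $X$, the multiplicative $E_{\infty}$ structure on
$\Omega^{\infty}R$ defines the power operation
\[
P\colon R^{0}(X)\longrightarrow R^{0}(X\times BC_{p})=(R^{hC_{p}})^{0}(X),
\]
natural in $X$ and $R$; see~\cite[Chs.~I, II, VIII]{BMMS}.  The
restriction of $P(v)$ to $X$ is the cup power $v^{p}$.  For an integer
$m\geq 0$, the $C_{p}$-set $\{1,\dotsc,m\}^{p}$ consists of $m$ fixed
points and $(m^{p}-m)/p$ free orbits, which gives the formula
\begin{equation}\label{eq:Pm}
P(m)=m+\frac{m^{p}-m}{p}\,\tau\qquad\text{in }R^{0}(BC_{p}).
\end{equation}
Finally, $P$ becomes additive and stable in the Tate spectrum.  To be
precise, there is a map of ring spectra
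\[
\varphi\colon R\longrightarrow R^{tC_{p}},
\]
the \emph{Tate-valued Frobenius}, that is natural in $R$ and induces
$\can\circ P$ on $R^{0}(X)$ for every space $X$ \cite[\S IV.1]{NS}.

\begin{prop}\label{prop:transfer}
If $p$ is nilpotent in $\pi_{0}R$, then every transfer in $\pi_{*}R$ is
nilpotent.
\end{prop}

\begin{proof}
After inverting the given transfer, we may assume that
$1=\langle\tau,w\rangle$ for some $w\in R_{0}(BC_{p})$, and we must show
that $1=0$.  Suppose that $p^{k}=0$ in $\pi_{0}R$, with $k\geq 1$.  Since
$kp-1\geq k$, formula~\eqref{eq:Pm} gives
\[
0=P(0)=P(p^{k})=p^{k}+(p^{kp-1}-p^{k-1})\tau=-p^{k-1}\tau.
\]
Pairing with $w$ shows that $p^{k-1}=0$.  By downward induction, $1=0$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $x\in\pi_{n}R$ be $p$-power torsion, with $n>0$.  If
$\varphi(x)=\iota(a)$ for some $a\in\pi_{n}R$, then $x$ is nilpotent.
\end{prop}

\begin{proof}
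By naturality we may replace $R$ by $R[x^{-1}]$.  Then $x$ is a unit, $p$
is nilpotent, and we must show that $1=0$.

Regard $x$ and $a$ as reduced classes in $R^{0}(S^{n})$.  Since $P(0)=0$,
the class $P(x)$ is also reduced, that is, it lies in
$\pi_{n}R^{hC_{p}}$.  Its restriction to $\pi_{n}R$ is zero, because cup
products of reduced classes on $S^{n}$ vanish.  By hypothesis,
$a-P(x)\in\pi_{n}R^{hC_{p}}$ is killed by $\can$, and so is a norm.  Its
restriction $a$ is therefore a transfer, and is nilpotent by
Proposition~\ref{prop:transfer}.

Now $\varphi(x)=\iota(a)$ is both a unit and nilpotent, so
$R^{tC_{p}}\simeq *$.  It follows that $1\in\pi_{0}R^{hC_{p}}$ is a norm
and that $1\in\pi_{0}R$ is a transfer.  Applying
Proposition~\ref{prop:transfer} again gives $1=0$.
\end{proof}

\begin{cor}[Nishida]\label{cor:Nishida}
For $n>0$, every element of $\pi_{n}\bS\phat$ is nilpotent.
\end{cor}

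\begin{proof}
By Serre's finiteness theorem, such an element comes from a $p$-power
torsion element of $\pi_{n}\bS$.  For $R=\bS$, the ring maps $\varphi$
and $\iota$ are both the unit map, so Proposition~\ref{prop:criterion}
applies.
\end{proof}

In the same way, Proposition~\ref{prop:criterion} reduces
Lemma~\ref{lem:KZ} to the following lemma, proved in the next section.

\begin{lem}\label{lem:frob}
Let $R=K(\bZ)$ and $n>0$.  For every $x\in K_{n}(\bZ)$ there is an
$a\in K_{n}(\bZ)$ with $\varphi(x)=\iota(a)$.
\end{lem}

We turn to Lemma~\ref{lem:TC}.  Let $E=\bS\phat$, with the trivial action
of the circle group $\bT$, so that
$\pi_{n}E^{h\bT}=E^{-n}(\bCP^{\infty})$.  There is a norm cofiber
sequence~\cite[\S I.4]{NS}
\[
\Sigma E\sma\bCP^{\infty}_{+}\xrightarrow{\ N\ }E^{h\bT}
\xrightarrow{\ \can\ }E^{t\bT}.
\]
Let $\psi$ be the ring endomorphism of $E^{h\bT}$ induced by the $p$-th
power map of $\bT$.

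\begin{thm}[Nikolaus-Scholze~{\cite[1.5, 1.6, II.1.2, II.4.2]{NS}}]
\label{thm:NS}
The $E_{\infty}$ ring spectrum $TC(\bS)\phat$ is the homotopy equalizer
of $\can$ and $\can\circ\psi\colon E^{h\bT}\to E^{t\bT}$.
\end{thm}

This is their formula for $TC$, written out for $THH(\bS)=\bS$.  The
cyclotomic structure map is the composite
$\bS\to\bS^{hC_{p}}\to\bS^{tC_{p}}$, and on homotopy fixed points for
$\bT/C_{p}\cong\bT$ the first of these maps induces $\psi$.  Because
$\bCP^{\infty}$ has finite type, $E^{h\bT}$ and $E^{t\bT}$ are the
$p$-completions of $\bS^{h\bT}$ and $\bS^{t\bT}$.  The theorem leads us
to the following statement about stable cohomotopy, also proved in the
next section.

\begin{lem}\label{lem:CP}
Let $y\in\widetilde E^{*}(\bCP^{\infty})$ be a reduced class of even
degree.  If $y-\psi(y)$ is in the image of $N$, then $y$ is nilpotent.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:TC} from Lemma~\ref{lem:CP}]
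Let $x\in\pi_{n}TC(\bS)\phat$ have image $y\in E^{-n}(\bCP^{\infty})$.
By Corollary~\ref{cor:Nishida}, the restriction of $y$ to the base point
is nilpotent.  Replacing $x$ by a power, we may assume that $y$ is
reduced and of even degree.  By Theorem~\ref{thm:NS}, $y-\psi(y)$ is
killed by $\can$, and so is in the image of $N$.  Then $y$ is nilpotent
by Lemma~\ref{lem:CP}, and $x$ is nilpotent by
Proposition~\ref{prop:pullback}.
\end{proof}

\section{Proof of Lemmas~\ref{lem:frob} and~\ref{lem:CP}}

Write $K=K(\bZ)$.  A representation $M$ of a discrete group $G$ on a
finitely generated abelian group is a functor from $BG$ to perfect
complexes of $\bZ$-modules, and so has a class $[M]\in K^{0}(BG)$.  This
class is natural in $G$ and, by the construction of $K$-theory, additive
on short exact sequences~\cite[\S 1.3]{Waldhausen}.  The map from the
groupoid of finitely generated free abelian groups to $\Omega^{\infty}K$
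is a map of $E_{\infty}$ spaces both for direct sum and for tensor
product~\cite{GGN}.  Compatibility with direct sum gives
$[\bZ[C_{p}]]=\tau$.  Compatibility with tensor product gives, for
representations on free abelian groups,
\[
[V\otimes W]=[V][W]\qquad\text{and}\qquad
P[V]=[V^{\otimes p}]\in K^{0}(BG\times BC_{p}),
\]
where $C_{p}$ permutes the factors cyclically.

\begin{prop}\label{prop:tensor}
Let $V$ be a representation of $G$ on a finitely generated free abelian
group.  There are classes $a,b\in K^{0}(BG)$ such that
$[V^{\otimes p}]=a+\tau b$.  Consequently $\varphi[V]=\iota(a)$.
\end{prop}

\begin{proof}
Let $M=V^{\otimes p}$, with the factors indexed by $\bZ/p$.  A generator
$g$ of $C_{p}$ acts on $M$ by translating the indices, and the group
$\Delta=(\bZ/p)^{\times}$ acts by multiplying them.  Both actions commute
with $G$, and $\delta g\delta^{-1}=g^{\delta}$ for $\delta\in\Delta$.
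The subgroup
\[
L=\ker(1+g+\dotsb+g^{p-1})\subset M
\]
is therefore a module over $\bZ[\zeta]$, where the primitive $p$-th root
of unity $\zeta$ acts as $g$, and $\Delta$ acts on $L$ semilinearly as
the Galois group.  Let $W=L^{\Delta}$ and consider
\[
\mu\colon\bZ[C_{p}]\otimes W\longrightarrow M,\qquad
\lambda\otimes w\longmapsto\lambda w.
\]
This map is $(G\times C_{p})$-equivariant, where in the source $G$ acts
on $W$ and $C_{p}$ acts on $\bZ[C_{p}]$.

Inverting $g-1$ turns $\bZ[C_{p}]$ into $\bZ[\zeta,1/p]$.  It turns $M$
into $L[1/p]$, since $(g-1)M\subset L$.  It thus turns $\mu$ into the map
\[
\bZ[\zeta,1/p]\otimes_{\bZ[1/p]}(L[1/p])^{\Delta}\longrightarrow L[1/p],
\]
which is an isomorphism by descent for the Galois extension of rings
$\bZ[1/p]\subset\bZ[\zeta,1/p]$.  The kernel and cokernel of $\mu$ are
finitely generated, and so are killed by a power of $g-1$.  Filtering
them by the images of the powers of $g-1$ gives finite filtrations by
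$(G\times C_{p})$-subrepresentations, with $C_{p}$ acting trivially on
the successive quotients.  Their classes hence come from $K^{0}(BG)$, and
\[
[M]=\bigl([\operatorname{coker}\mu]-[\ker\mu]\bigr)+\tau[W]
\]
has the required form.  The last statement follows by applying $\can$,
which is a ring map and kills $\tau$.
\end{proof}

For example, when $p=2$ the proof gives $b=[\Lambda^{2}V]$ and
$a=[S^{2}V]-[\Lambda^{2}V]$, the familiar formula for the second Adams
operation.

\begin{proof}[Proof of Lemma~\ref{lem:frob}]
For $m\geq 3$, let $q\colon BGL_{m}(\bZ)\to BGL_{m}(\bZ)^{+}$ be the plus
construction with respect to the perfect subgroup $SL_{m}(\bZ)$.  The
homotopy colimit of the spaces $BGL_{m}(\bZ)^{+}$ is the base point
component of $\Omega^{\infty}K$ \cite[Ch.~IV]{Weibel}.  The resulting
class $u_{m}\in K^{0}(BGL_{m}(\bZ)^{+})$ satisfies $q^{*}u_{m}=[V]-m$,
where $V=\bZ^{m}$ is the standard representation.

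By Proposition~\ref{prop:tensor}, $\varphi(q^{*}u_{m})$ is in the image
of $\iota$.  As $q$ is a homology equivalence, it induces an isomorphism
in every cohomology theory, and so $\varphi(u_{m})$ is in the image of
$\iota$ as well.  Any $x\in K_{n}(\bZ)$ with $n>0$ is $f^{*}u_{m}$ for
some $m$ and some based map $f\colon S^{n}\to BGL_{m}(\bZ)^{+}$.  Thus
$\varphi(x)=\iota(a)$ for some $a\in K^{0}(S^{n})$, and we may replace
$a$ by its reduced part.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CP}]
A class $z\in E^{*}(\bCP^{\infty})$ is the same thing as a
$\bT$-equivariant $E$-module map from a suspension of $E$ to $E$.  This
map induces the cup product with $z$ on homotopy fixed points and the cap
product with $z$ on homotopy orbits.  Naturality of the norm therefore
gives $z\cdot N(w)=N(z\cap w)$ for $z$ of even degree and
$w\in E_{*}(\bCP^{\infty})$.

Write $y-\psi(y)=N(w)$, and choose $m\geq 1$ so that $w$ comes from
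$E_{*}(\bCP^{m-1})$.  Since $\bCP^{m-1}$ is covered by $m$ contractible
open sets, a product of $m$ reduced classes restricts to zero on it, and
so has zero cap product with $w$.  Both $y$ and $\psi(y)$ are reduced,
and we get
\[
y^{m+1}-\psi(y^{m+1})
=\Bigl(\,\sum_{i=0}^{m}y^{i}\,\psi(y)^{m-i}\Bigr)\cdot N(w)=0.
\]

The reduced class $y^{m+1}$ is thus fixed by $\psi$.  By the Milnor exact
sequence, it extends to a reduced class on the telescope of the self-map
of $\bCP^{\infty}$ that induces $\psi$.  That self-map is multiplication
by $p^{j}$ on $H_{2j}(\bCP^{\infty})$, so the telescope has trivial
reduced mod~$p$ homology.  Because $E$ is $p$-complete, the telescope
also has trivial reduced $E$-cohomology, and we conclude that
$y^{m+1}=0$.
\end{proof}

\end{document}
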